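\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title{Reducibility of Severi varieties on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of Harris' irreducibility theorem fails on a general Enriques surface: in every geometric genus $g\geq 2$, Severi varieties of nodal curves can have arbitrarily many regular components, even for primitive polarizations. We give an explicit lower bound for the number of components, which can grow like $(L^2)^{7/4}$. The number of components is also unbounded on every minimal elliptic surface of irregularity zero. For a general rational elliptic surface this already happens for one--dimensional families of rational curves, which proves a conjecture of Greer--Helfer--Sheridan for such a surface.
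\end{abstract}

\maketitle

\section{Introduction}

For a line bundle $L$ on a smooth complex projective surface $S$, the irreducible curves in $|L|$ with $\delta$ nodes and no other singularities form the \emph{Severi variety} $V_{|L|,\delta}(S)$. These curves have geometric genus $g=p_a(L)-\delta$. An irreducible component is \emph{regular} if it is generically smooth of dimension $\dim|L|-\delta$. We write $N_g(L)$ for the number of regular components.

The \emph{Severi problem} asks whether Severi varieties of positive dimension are irreducible. The answer is yes for the plane \cite{Ha} and for rational curves on del Pezzo surfaces (general ones, in degree one) \cite{Te}. The same answer is expected for general K3 surfaces; see \cite{BL,CiD} for results in the primitive class. Reducible examples are known on surfaces of general type \cite{CC}, toric surfaces \cite{LT,Ty} and abelian surfaces \cite{Za}.

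On Enriques surfaces, smoothness, dimension and nonemptiness were studied by Ciliberto, Dedieu, Galati and Knutsen. They proved that Severi varieties are smooth, with regular components of dimension $g-1$ and possibly further components of dimension $g$ \cite{note}. They also proved that $N_g(L)\geq 1$ for $1\leq g\leq p_a(L)$, if $(S,L)$ is general and $L$ is not numerically $2$--divisible \cite{CDGK}. Our purpose is to show that the remaining question, irreducibility, has a negative answer.

We call an Enriques surface $S$ \emph{general} if it contains no smooth rational curve and each of its elliptic pencils has two smooth half--fibres and twelve nodal fibres. This holds for $S$ very general in moduli (cf.\ \cite[Rem.~5.6]{Ma}). Fix a half--fibre $E$, and a second one $E'$ with $E\cdot E'=1$. Let $\Lambda\simeq E_8(-1)$ be their orthogonal complement in $\Num(S)$. Any class can be written uniquely as
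\begin{equation}\label{eq:coord}
L\equiv eE'+(h-2e)E+v,\qquad e=L\cdot E,\quad h=L\cdot(E'+2E),\quad v\in\Lambda .
\end{equation}
For odd $n\geq 1$ we set
\[
\alpha_n(L):=\#\{a\in\Lambda/n\Lambda \;:\; v-2ea\in n\Lambda,\ \ h+2v\cdot a-2ea^2\in n^2\ZZ\}.
\]
(Given the first condition, the second only depends on $a$ modulo $n$.) If $n$ is prime to $e$, then $\alpha_n(L)$ is $1$ when $n^2$ divides $L^2+4e^2$, and $0$ otherwise; see Lemma \ref{lemma:classes}.

\begin{thm}\label{thm:main}
Let $S$ be a general Enriques surface, $L$ an ample line bundle, $E$ a half--fibre and $e=L\cdot E$. Assume that
\begin{equation}\label{eq:range}
g\geq 4e+2,\quad\text{or}\quad e=1,\ g\geq 3,\quad\text{or}\quad e=1,\ g=2,\ 4\mid L^2 .
\end{equation}
Then
\[
N_g(L)\ \geq\ \sum_n \alpha_n(L),
\]
the sum being over all odd $n\geq1$ such that $L^2+4e^2\geq n^2(4e^2+2g-2)$.
\end{thm}

\begin{cor}\label{cor:main}
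Let $S$ be a general Enriques surface.
\begin{itemize}
\item[(i)] For each $g\geq 2$, the number $N_g(L)$ is unbounded as $L$ ranges over the primitive ample classes.
\item[(ii)] If $\ell\geq 5$ is prime, $L\equiv \ell\,(E'+(3\ell^2-2)E)$ and $4\ell+2\leq g\leq \ell^2+1$, then $N_g(L)>\ell^7>(L^2/6)^{7/4}$.
\item[(iii)] If $L$ is ample, $3\nmid e$ and $9\mid L^2+4e^2$, then $N_g(L)\geq 2$ whenever $4e+2\leq g\leq 1+(L^2-32e^2)/18$.
\end{itemize}
\end{cor}

By (iii), reducibility occurs with $\delta/p_a(L)$ arbitrarily close to $8/9$. A small example is $L\equiv E'+34E$ with $g=2$ or $3$, for which both $n=1$ and $n=3$ contribute. Note that Theorem \ref{thm:main} gives only a lower bound: we do not classify all components.

The phenomenon is caused by the elliptic fibration, and is not special to general Enriques surfaces. The next result applies, for instance, to every Enriques surface and to every projective K3 surface with an elliptic pencil.

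\begin{thm}\label{thm:elliptic}
Let $S$ be a smooth projective surface with $h^1(\OO_S)=0$ carrying a relatively minimal elliptic fibration. Then there is a genus $g$ for which $N_g(L)$ is unbounded as $L$ varies.
\end{thm}

Greer, Helfer and Sheridan conjectured that Testa's theorem \cite{Te} is sharp, in the sense that rational elliptic surfaces carry reducible one--dimensional Severi varieties of rational curves \cite[Conj.~1.2]{GrHS}. We prove this, in a stronger form, for the general rational elliptic surface.

\begin{thm}\label{thm:rational}
Let $R$ be a rational elliptic surface with a section $O$, fibre class $F$ and twelve nodal fibres, and let $c\geq 2$. The Severi variety of rational nodal curves in $|2O+cF|$ has at least as many one--dimensional components as there are integers $n\geq 1$ with $n^2\mid c$ and $n^2<c$.
\end{thm}

Our starting point is an idea of Dedieu \cite{De}, who showed that a self--rational map of a general K3 surface, if it existed, would make some Severi varieties reducible. Elliptic surfaces do have such maps, given by multiplication on the fibres; Baltes \cite{Ba} used them to produce singular rational curves on K3 surfaces. Dedieu separates two components by the class of the nodes in $\mathrm{CH}_0$, which carries no information on an Enriques surface. We use instead the divisibility of a curve, viewed as a point of a Mordell--Weil group over its own function field. This invariant is analogous to the factorization through isogenies in \cite{Za}.

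We study multiplication maps in \S\ref{sec:mult}, and the deformation theory we need in \S\ref{sec:families}. Their action on the Enriques lattice is computed in \S\ref{sec:lattice}, and accounts for the numbers $\alpha_n(L)$. The main step is in \S\ref{sec:indiv}, where we construct families of curves that come from no multiplication map and stay nodal under all of them. They are obtained by smoothing a chain of copies of a nodal fibre, a type of stable map familiar from \cite{BrL,CGL}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and Theorems \ref{thm:elliptic} and \ref{thm:rational} in \S\ref{sec:other}.

\section{Multiplication maps}\label{sec:mult}

In this section and the next, $\pi:S\to\PP^1$ is a relatively minimal elliptic fibration, possibly without sections, and $h^1(\OO_S)=0$. We denote by $F$ the class of a fibre. A \emph{nodal fibre} is a reduced irreducible fibre with one node. Set $k=\CC(\PP^1)$. The generic fibre $S_k$ is a torsor under its Jacobian $J$.

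\begin{defn}
A \emph{multiplication map of order $n\geq 1$} is a rational map $\psi:S\dashrightarrow S$ over $\PP^1$ such that $\psi(x+u)=\psi(x)+nu$ for all $x\in S_k(\bar k)$ and $u\in J(\bar k)$. Let $\mu:Z\to S$ be the normalization of the target of $\psi$ in the function field of its source. A stable map $f:C\to S$ \emph{lifts through $\psi$} if it factors through $\mu$.
\end{defn}

\begin{lemma}\label{lemma:etale}
Let $\psi$ be a multiplication map of order $n$.
\begin{itemize}
\item[(i)] The map $\psi$ is \'etale wherever it is defined.
\item[(ii)] Away from the fibres containing rational curves, $\psi$ is a finite \'etale morphism and coincides with $\mu$.
\item[(iii)] If $\Gamma$ is a nodal fibre and $\Gamma'\subset Z$ is an irreducible curve over $\Gamma$ along which $\mu$ is unramified, then $\Gamma'\to\Gamma$ has degree $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a sequence of blow--ups $\rho:\widetilde S\to S$ such that $\widetilde\psi=\psi\circ\rho$ is a morphism. Then $Z$ is the Stein factorization of $\widetilde\psi$. By the canonical bundle formula, for some $m>0$ there is a rational $m$--canonical form $\theta$ whose divisor is pulled back from $\PP^1$. Restricting to the generic fibre gives $\widetilde\psi^*\theta=n^m\rho^*\theta$. Comparing divisors, we see that $\widetilde\psi$ and $\rho$ have the same ramification divisor. Its support is the exceptional locus of $\rho$, which proves (i).

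The exceptional curves are rational, so $\widetilde\psi$ contracts those lying over a fibre without rational curves. Hence $\psi$ is defined along such fibres. It is proper and \'etale there, which proves (ii).

In (iii), the curve $\Gamma'$ does not correspond to an exceptional curve of $\rho$, so it corresponds to $\Gamma$ itself. Near $\Gamma$ the fibration has an analytic section, and $\psi$ takes the form $x\mapsto nx+b$. On the smooth locus $\CC^*$ of $\Gamma$ this map has degree $n$.
\end{proof}

\begin{lemma}\label{lemma:nolift}
Let $\psi$ be a multiplication map of order $n>1$.
\begin{itemize}
\item[(i)] In any family of stable maps to $S$, those lifting through $\psi$ form a closed subset.
\item[(ii)] Let $f:C\to S$ be a stable map with two components $A$ and $\Gamma_1$ meeting at a point $x$. Assume that $f$ maps $\Gamma_1$ birationally onto a nodal fibre $\Gamma$, and that $\pi\circ f|_A$ is unramified at $x$. Then $f$ does not lift through $\psi$.
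\end{itemize}
\end{lemma}

\begin{proof}
As $\mu$ is finite, composition with $\mu$ preserves stability and $\mu^*$ preserves ampleness. So (i) follows from the properness of the space of stable maps to $Z$ of given genus and degree.

For (ii), suppose $f=\mu\circ\tilde f$. The point $f(x)$ is smooth on $\Gamma$, so $S$ has local coordinates $(t,y)$ there with $t=\pi$. By Lemma \ref{lemma:etale}(ii), $\mu$ is locally branched at most along $t=0$. Thus near $\tilde f(x)$ it has the form $(s,y)\mapsto(s^r,y)$. Since $t$ has a simple zero on $A$, we get $r=1$. Therefore $\mu$ is unramified along $\tilde f(\Gamma_1)$, and this curve has degree $n$ over $\Gamma$ by Lemma \ref{lemma:etale}(iii). This is impossible, as $\Gamma_1\to\Gamma$ is birational.
\end{proof}

\begin{lemma}\label{lemma:torsionfree}
Let $C\to\PP^1$ be a smooth connected cover, unramified over all points of bad reduction of $J$, and let $K=\CC(C)$. Then $J(K)/J(k)$ is torsion free.
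\end{lemma}

\begin{proof}
Let $W\in J(K)$ with $mW\in J(k)$ for some $m\geq 1$. The extension $k(W)/k$ is unramified at the points of good reduction, because multiplication by $m$ on an elliptic scheme is finite and \'etale. It is unramified at the other points because $k(W)\subset K$. Since $\PP^1$ is simply connected, $k(W)=k$.
\end{proof}

Finally, let $R$ be a rational elliptic surface with zero section $O$ and twelve nodal fibres. The Weierstrass coordinates are sections of $2(O+F)$ and $3(O+F)$. The $n$th division polynomial is then a section of $(n^2-1)(O+F)$, with divisor $[n]^*O-O$. Hence
\begin{equation}\label{eq:division}
[n]^*(O+F)\sim n^2(O+F).
\end{equation}

\section{Families of immersed curves}\label{sec:families}

Let $f:C\to S$ be an unramified map from a nodal curve. Its normal bundle is the line bundle $N_f=\omega_C\otimes f^*K_S^{-1}$. First order deformations of $f$, with $C$ allowed to vary, are given by $H^0(N_f)$. Obstructions lie in $H^1(N_f)\simeq H^0(f^*K_S)^\vee$. A section of $N_f$ smooths a node of $C$ to first order exactly when it does not vanish there (cf.\ \cite[\S 2]{GHS}).

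\begin{defn}
A \emph{complete family} is a family of immersions $f_t:C_t\to S$ of smooth connected curves, over a smooth irreducible variety $T$, such that all the characteristic maps $T_tT\to H^0(N_{f_t})$ are surjective.
\end{defn}

\begin{remark}\label{rem:complete}
We will use two properties of a complete family.

(a) If its general member is birational onto a nodal curve, then the family dominates a component of a Severi variety, generically smooth of dimension $h^0(N_f)$. Indeed, $H^0(N_f)$ is the tangent space to the Severi variety (cf.\ \cite[\S1]{CS}).

(b) If its members avoid the indeterminacy points of a multiplication map $\psi$, then the maps $\psi\circ f_t$ again form a complete family, with the same normal bundles. This follows from Lemma \ref{lemma:etale}(i).
\end{remark}

\begin{lemma}\label{lemma:smoothing}
Let $f:C\to S$ be an unramified map from a connected singular nodal curve. Assume that, for each node, the pull--back of $K_S$ to the partial normalization at that node has no sections. Then $f$ is a smooth point of the stack of stable maps, and the general members of the component through $f$ form a complete family.
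\end{lemma}

\begin{proof}
For a node $x$, the hypothesis and duality give $H^1(N_f\otimes\mathcal I_x)=0$. Thus $H^1(N_f)=0$, and some section of $N_f$ is nonzero at $x$. So $f$ is unobstructed and its general deformation smooths every node. Being unramified is an open condition.
\end{proof}

\begin{lemma}\label{lemma:position}
Let $f:C\to S$ be the general member of a complete family.
\begin{itemize}
\item[(i)] Fix a finite set $\Sigma\subset S$ and a reduced curve $G\subset S$. Any point at which $f$ meets $\Sigma$, or meets $G$ nontransversally, is a base point of $N_f$.
\item[(ii)] Let $D\subset C$ consist either of two distinct points with the same image and the same tangent line, or of three distinct points with the same image. Then $H^0(N_f)\to N_f|_D$ is not surjective.
\end{itemize}
\end{lemma}

\begin{proof}
After shrinking $T$ and making an \'etale base change, the points in question are sections $p_t$. The section of $N_f$ attached to a tangent vector of $T$ has, as its value at $p$, the velocity of $f_t(p_t)$ modulo the tangent line of the branch. In (i) this velocity is zero or tangent to the branch. In (ii) all points of $D$ have the same velocity. So the values lie in a line in the first case, and in a plane in the second.
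\end{proof}

\begin{lemma}\label{lemma:bisection}
Let $\iota$ be an involution of $S$ over $\PP^1$. Let $f:C\to S$ be the general member of a complete family such that $f_*C$ cuts on $S_k$ a divisor of the form $x+\iota x$. Assume that every base point of $N_f$ is a ramification point of the double cover $\pi\circ f$. Then $f$ is birational onto a nodal curve.
\end{lemma}

\begin{proof}
Let $j$ be the covering involution of $C$, so that $f\circ j=\iota\circ f$. If $p\neq q$ have the same image $y$, then $q=j(p)$ and $\iota(y)=y$. It suffices to show that the two branches at $y$ are transversal.

The point $p$ is not a ramification point, hence not a base point. By Lemma \ref{lemma:position}(i), $y$ is not an isolated fixed point of $\iota$, and the branch at $p$ is transversal to the fixed curve. It is also transversal to the fibre. The tangent lines to the fixed curve and to the fibre are the two eigenlines of $d\iota_y$. So $d\iota_y$ does not preserve the tangent line of the branch, as required.
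\end{proof}

\section{The action on the Enriques lattice}\label{sec:lattice}

From here until the end of \S\ref{sec:proof}, $S$ is a general Enriques surface and $\pi$ is given by $|F|=|2E|$. If $\overline E$ is the other half--fibre, then $K_S\sim E-\overline E$, and $E+\overline E$ is the only member of $|K_S+F|$. The Jacobian fibration is a rational elliptic surface $R$, whose singular fibres are twelve nodal fibres lying over the same points as those of $\pi$.

We recall some standard facts (see \cite{BP,CD} and \cite[Ch.~VIII]{BHPV}).
\begin{itemize}
\item A class $A$ with $A^2>0$ and $A\cdot E>0$ is ample, and $|A|$ contains smooth irreducible curves. It is base point free if it has degree at least $2$ on every half--fibre.
\item If $M\cdot E=1$, then $M-\frac12M^2\,E$ is the class of a half--fibre. So one can choose $E'$ with $M\equiv E'+\frac12M^2\,E$.
\item The system $|2E+2E'|$ defines a double cover of a quartic del Pezzo surface. Its involution $\iota$ preserves each member of $|2E|$ and of $|2E'|$, and acts as $-1$ on $\Lambda$. The fixed locus consists of four points and a smooth irreducible curve $B\equiv 2E+2E'$.
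\end{itemize}
In particular $\iota(x+u)=\iota(x)-u$ on $S_k$. Moreover, the divisors $x+\iota x$ on $S_k$ form the complete linear system containing the restriction of $E'$.

Restriction to $S_k$ identifies $\Lambda$ with $\Pic^0(S_k)$, because all fibres are irreducible. By Tsen's theorem $\Pic^0(S_k)=J(k)$. Translation by $a\in\Lambda$ extends to an automorphism $\tau_a$ of $S$.

Define $\sigma:S_k\to J$ by $\sigma(x)=x-\iota x$, so that $\sigma(x+u)=\sigma(x)+2u$. For $n\geq 1$ odd and $a\in\Lambda$ set
\[
\varphi_n(x)=x+\tfrac{n-1}{2}\,\sigma(x),\qquad \psi_{n,a}=\tau_a\circ\varphi_n .
\]
These are multiplication maps of order $n$. The map $\varphi_n$ commutes with $\iota$, and
\begin{equation}\label{eq:sigma}
\sigma\circ\psi_{n,a}=n\sigma+2a .
\end{equation}

With the notation of the proof of Lemma \ref{lemma:etale}, let $\psi_*=\widetilde\psi_*\rho^*$. It is adjoint to $\psi^*=\rho_*\widetilde\psi^*$. If a curve avoids the indeterminacy points of $\psi$, then $\psi_*$ sends its class to that of its image cycle.

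\begin{lemma}\label{lemma:classes}
The number of $a\in\Lambda/n\Lambda$ for which $L\sim(\psi_{n,a})_*M$ for some line bundle $M$ equals $\alpha_n(L)$. Any such $M$ satisfies
\begin{equation}\label{eq:square}
M\cdot E=e,\qquad L^2+4e^2=n^2(M^2+4e^2).
\end{equation}
If $n$ is prime to $e$, then $\alpha_n(L)$ is $1$ if $n^2\mid L^2+4e^2$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Locally over $\PP^1$, the map $\sigma:S\dashrightarrow R$ has the form $x\mapsto 2x-b$. At a half--fibre this holds after a quadratic base change and normalization. So $\sigma$ contracts no curve, and $\sigma^*O=B$. From \eqref{eq:division} and \eqref{eq:sigma} we get $\varphi_n^*(B+F)\equiv n^2(B+F)$. Since $B+F\equiv 2(E'+2E)$, we have
\[
\varphi_n^*E\equiv E,\qquad \varphi_n^*(E'+2E)\equiv n^2(E'+2E).
\]
For $w\in\Lambda$, the class $\varphi_n^*w-nw$ is trivial on $S_k$, hence is a multiple of $E$. It is also anti--invariant under $\iota$, so it vanishes. By adjointness, in the coordinates \eqref{eq:coord},
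\[
(\varphi_n)_*(e,h,v)=(e,n^2h,nv).
\]

In these coordinates $L^2+4e^2=2eh+v^2$. The automorphism $\tau_{-a}$ preserves $e$ and the self--intersection. As $L$ has degree $2e$ on $S_k$, it replaces $v$ with $v-2ea$. Thus
\[
(\tau_{-a})_*(e,h,v)=(e,h_a,v-2ea),\qquad h_a=h+2v\cdot a-2ea^2 .
\]
This proves the first two assertions up to numerical equivalence. Since $(\psi_{n,a})_*(E-\overline E)=n^2(E-\overline E)\sim K_S$, we obtain linear equivalence by adding $K_S$ to $M$ if necessary.

If $n$ is prime to $e$, exactly one $a$ modulo $n$ satisfies $v-2ea\in n\Lambda$. The last assertion then follows from $L^2+4e^2=2eh_a+(v-2ea)^2$.
\end{proof}

\section{Indivisible families of nodal curves}\label{sec:indiv}

In this section we construct the families whose images will give the components in Theorem \ref{thm:main}. Any two points identified by a multiplication map lie in the same fibre. Because of this, nodality can be controlled by the following condition on a map $f:C\to S$ with $f_*C\cdot E=e\geq 1$:
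\begin{equation}\tag{$\star$}
h^0(f^*K_S)=0\quad\text{and, if } e\geq 2,\quad h^0(f^*(K_S+F))\leq 1 .
\end{equation}
This condition is open. It is also unaffected by composition with a multiplication map defined along $f(C)$.

\begin{prop}\label{prop:nodal}
Let $f:C\to S$ be the general member of a complete family of genus $g\geq2$ satisfying $(\star)$. Then $N_f$ has no base points away from the half--fibres, and $f$ is birational onto a nodal curve.
\end{prop}

\begin{proof}
Set $\eta=f^*K_S$. Since $H^1(N_f)=0$, an effective divisor $D$ fails to impose independent conditions on $N_f$ if and only if $h^0(\eta+D)>0$.

Assume $e\geq 2$. Let $D$ be such a divisor, of degree at most $3$, with $D\leq f^*F_t$ for some fibre $F_t$. Adding $f^*F_t-D$ to a member of $|\eta+D|$ and using $(\star)$, we get
\[
f^*F_t-D\leq f^*(E+\overline E).
\]
If $F_t$ is not a double fibre, this forces $D=f^*F_t$, which has degree $2e\geq 4$. Hence, up to exchanging $E$ and $\overline E$, we have $F_t=2E$ and $D\geq f^*E$. In particular $\deg D\geq 2$, so $N_f$ is base point free.

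If $f$ is not birational onto a nodal curve, there is a divisor $D$ as in Lemma \ref{lemma:position}(ii). By the above, all points of $f^*E$ have the same image $x$. Then $ex$ is linearly equivalent on $E$ to the restriction of $f_*C$. So $x$ belongs to a finite set independent of $f$. This contradicts Lemma \ref{lemma:position}(i).

Assume $e=1$. Then $f^*E=w_1$ and $f^*\overline E=w_2$ are ramification points of $\pi\circ f$, and $\eta\sim w_1-w_2$. If $p$ is a base point, then $p+w_1\sim r+w_2$ for some $r\in C$. Either $p=w_2$, or $p+w_1$ moves in the unique $g^1_2$, which is $|2w_1|$, and then $p=w_1$. Choose $E'$ so that $f_*C\equiv E'+bE$ for some $b$. Then Lemma \ref{lemma:bisection} applies to the corresponding involution.
\end{proof}

Let $\Gamma$ be a nodal fibre, and let $0,\infty$ be the points of its normalization $\PP^1$ lying over the node. The \emph{chain of length $c$} on $\Gamma$ is the union of $c$ copies $\Gamma_1,\dots,\Gamma_c$ of this $\PP^1$, with $\infty\in\Gamma_i$ glued to $0\in\Gamma_{i+1}$. Its natural map to $S$ is unramified.

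\begin{prop}\label{prop:exist}
Let $M$ be ample with $M\cdot E=e$. Let $g\leq p_a(M)$ satisfy \eqref{eq:range}, with $M$ in place of $L$. Then there is a complete family of dimension $g-1$ of maps $f:C\to S$ of genus $g$, with $f_*C\in|M|$ and satisfying $(\star)$, whose very general member lifts through no $\psi_{n,a}$ with $n>1$.
\end{prop}

\begin{proof}
\emph{Step 1.} We find $c\geq 1$, a nodal fibre $\Gamma$, and a smooth irreducible curve $A\in|M-cF|$ of genus less than $g$ that satisfies $(\star)$ and is transversal to $\Gamma$.

Suppose $e\geq 2$. Then $M^2\geq 2g-2>8e$, so there is $c\geq1$ such that $A=M-cF$ has $4e<A^2\leq 8e$. In particular $p_a(A)\leq 4e+1<g$. For any half--fibre $E''\not\equiv E$, the Hodge index theorem gives
\[
A^2\,(E\cdot E'')\leq 2e\,(A\cdot E''),
\]
so $A\cdot E''>2$. Hence $|A|$ is base point free, and its general member is transversal to any given $\Gamma$. Both $A$ and $A-F$ are ample, as $(A-F)^2=A^2-4e>0$. Kodaira vanishing now gives $h^0(K_S|_A)=0$ and $h^0((K_S+F)|_A)=h^0(K_S+F)=1$.

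Suppose $e=1$. Write $M\equiv E'+bE$, where $b\geq g-1$, and set $c=\lfloor b/2\rfloor$. If $b$ is even, then $c\geq1$ and $A$ is a half--fibre. If $b$ is odd, then $g\geq 3$ by \eqref{eq:range}, so $c\geq 1$, and $A$ is ample of genus $2$. In both cases $K_S|_A$ is nontrivial. The double cover $A\to\PP^1$ has at most six branch points, so one of the twelve nodal fibres is transversal to $A$.

\emph{Step 2.} Choose two distinct points $x_1,x_2\in A\cap\Gamma$. Attach the chain of length $c$ to $A$, gluing $\Gamma_1$ at $x_1$ and $\Gamma_c$ at $x_2$. We obtain an unramified map $f_0$ of arithmetic genus $g(A)+1$, with image cycle in $|M|$.

The bundles $K_S$ and $K_S+F$ are trivial on each $\Gamma_i$. So their sections are determined by their restrictions to $A$, and this remains true after normalizing any one node. Hence $f_0$ satisfies $(\star)$ and the hypothesis of Lemma \ref{lemma:smoothing}. By Lemma \ref{lemma:nolift}(ii), it lifts through none of the countably many $\psi_{n,a}$ with $n>1$. By Lemma \ref{lemma:nolift}(i), its general deformations give the required family in genus $g(A)+1$. The dimension is as stated, because $\chi(N_f)$ equals the genus minus one.

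\emph{Step 3.} Suppose the family has been constructed in a genus $g'<p_a(M)$, and let $f:C\to S$ be a very general member. By Proposition \ref{prop:nodal}, its image has $p_a(M)-g'>0$ nodes. Gluing the two points over one of them gives an unramified map $f_1$ of genus $g'+1$. Sections and lifts pull back to $C$. So $f_1$ satisfies $(\star)$ and lifts through no $\psi_{n,a}$ with $n>1$. Applying Lemmas \ref{lemma:smoothing} and \ref{lemma:nolift}(i) to $f_1$ gives the family in genus $g'+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Construction of the components}
Let $n$ be as in the theorem, and let $a\in\Lambda$ represent one of the classes counted by $\alpha_n(L)$. By Lemma \ref{lemma:classes} we have $L\sim(\psi_{n,a})_*M$ with $M\cdot E=e$ and $M^2\geq 2g-2>0$. Moreover $M^2\equiv L^2 \pmod 4$ by \eqref{eq:square}. So Proposition \ref{prop:exist} applies to $M$. Let $f:C\to S$ be the general member of the resulting family.

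By Proposition \ref{prop:nodal} and Lemma \ref{lemma:position}(i), $f$ is transversal to the nodal fibres. It also avoids the indeterminacy points of $\psi_{n,a}$, which lie on those fibres. By Remark \ref{rem:complete}(b), the maps $\psi_{n,a}\circ f$ form a complete family satisfying $(\star)$. By Proposition \ref{prop:nodal} again, they are birational onto nodal curves in $|L|$. By Remark \ref{rem:complete}(a), these curves are dense in a component
\[
V_{n,a}\subset V_{|L|,\,p_a(L)-g}(S)
\]
of dimension $g-1$, which is regular.

\subsection{The components are distinct}
Let $f$ be very general and $K=\CC(C)$. Then $f$ defines a point $P\in S_k(K)$. Set $Q=\sigma(P)$. The group $J(K)/\Lambda$ is torsion free by Lemma \ref{lemma:torsionfree}.

We claim that the class of $Q$ in $J(K)/\Lambda$ is not divisible by any odd prime $\ell$. Otherwise, as $2$ is invertible modulo $\ell$, we could write $Q=\ell W+2b$ with $W\in J(K)$ and $b\in\Lambda$. The point
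\[
P'=P-b-\tfrac{\ell-1}{2}\,W
\]
would satisfy $\sigma(P')=W$ and $\psi_{\ell,b}(P')=P$. Then $f$ would lift through $\psi_{\ell,b}$ at the generic point of $C$, hence everywhere, since $C$ is smooth. This contradicts Proposition \ref{prop:exist}.

Now suppose $V_{n,a}=V_{n',a'}$. Both families map generically finitely onto this component. So its very general curve is the image of a very general member of each of them. Let $K$ be its function field. By \eqref{eq:sigma},
\[
nQ+2a=n'Q'+2a'\quad\text{in } J(K),
\]
where neither $Q$ nor $Q'$ is divisible by an odd prime in $J(K)/\Lambda$. This group is torsion free, so we may cancel $\gcd(n,n')$ there. As $n$ and $n'$ are odd, we conclude that $n=n'$.

Then $n(Q-Q')=2(a'-a)\in\Lambda$, whence $Q-Q'\in\Lambda$. Thus $2(a'-a)\in n\Lambda$, that is, $a\equiv a'$ modulo $n$. This proves Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor:main}}
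For (i), take $L\equiv E'+(2\cdot 9^r-2)E$. Then $e=1$ and $L^2+4=4\cdot 9^r$. Each $n=3^j$ with $2\cdot 9^{r-j}\geq g+1$ contributes one component.

In (ii) we have $(e,h,v)=(\ell,3\ell^3,0)$ and $L^2+4e^2=6\ell^4$. So $n=\ell$ is allowed when $g\leq\ell^2+1$. The number $\alpha_\ell(L)$ counts the zeros of the quadratic form on $\Lambda/\ell\Lambda$. This form is split of rank $8$, so $\alpha_\ell(L)=\ell^7+\ell^4-\ell^3$.

For (iii), use $n=1$ and $n=3$.\qed

\section{Other elliptic surfaces}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:rational}}
Write $c=n^2c'$ with $c'\geq 2$. Take the chain of length $c'$ on a nodal fibre $\Gamma$. Attach one copy of $O$ to $\Gamma_1$ and another to $\Gamma_{c'}$, at the points over $O\cap\Gamma$. This gives an unramified map $f_0$ of genus $0$ and class $2O+c'F$.

The bundle $K_R\sim -F$ is negative on $O$ and trivial on each $\Gamma_i$, so Lemma \ref{lemma:smoothing} applies. We obtain a complete family of maps $f:\PP^1\to R$, with $N_f\simeq\OO_{\PP^1}$. By Lemma \ref{lemma:nolift}, its very general member lifts through no $[m]$ with $m>1$.

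As $N_f$ is base point free, the general $f$ is transversal to the nodal fibres and avoids the indeterminacy points of $[n]$. The maps $[n]\circ f$ form a complete family. Their image cycles cut divisors of the form $x+\iota x$ on the generic fibre, where $\iota=[-1]$. So they are birational onto nodal curves by Lemma \ref{lemma:bisection}, and have class $2O+c''F$ for some $c''$. Intersecting with $O+F$ and using \eqref{eq:division}, we find $c''=n^2c'=c$. By Remark \ref{rem:complete}(a), we get a one--dimensional component $V_n$.

Let $K$ be the function field of a very general curve of $V_n$. The point of $J(K)$ defined by this curve is $nP$, where $P$ is not divisible by any prime. The group $J(K)$ is torsion free, by Lemma \ref{lemma:torsionfree} and because $J(k)\simeq\ZZ^8$. Hence $V_n$ determines $n$.\qed

\subsection{Proof of Theorem \ref{thm:elliptic}}
Here there may be no nodal fibre, so we smooth nodes of different types on a single curve. Fix a divisor $D$ of degree $d>0$ on $S_k$. For $m\equiv1\pmod d$, define a multiplication map of order $m$ by
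\[
\varphi_m(x)=x+\tfrac{m-1}{d}\,[dx-D].
\]
Then $\varphi_m\circ\varphi_{m'}=\varphi_{mm'}$. Fix a sufficiently ample line bundle $M$, and set $\ell=d+1$. For any $r\geq 1$, we will find $r$ regular components of genus $g=p_a(M)+1$ in a single linear system.

Let $C\in|M|$ be general. The smooth members of $|M|$ form a complete family whose normal bundles separate any three points. By Lemma \ref{lemma:position} and Remark \ref{rem:complete}(b), for $0\leq j\leq r$ the curve $Y_j=\varphi_{\ell^j}(C)$ is nodal with normalization $\nu:C\to Y_j$. It also avoids the indeterminacy points of $\varphi_{\ell^{r-j}}$.

\emph{The nodes of $Y_j$ impose independent conditions on $|Y_j|$.} Canonical divisors are vertical, so there are injections
\[
H^0(K_S)\hookrightarrow H^0(K_S|_{Y_j})\hookrightarrow H^0(\nu^*K_S)\simeq H^0(K_S|_C).
\]
The outer terms have the same dimension, as $M$ is sufficiently ample. By duality, $h^1(N_\nu)=h^1(\OO_{Y_j}(Y_j))$. The assertion follows from $h^1(\OO_S)=0$ and the sequence
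\[
0\to\nu_*N_\nu\to\OO_{Y_j}(Y_j)\to\OO_{\operatorname{Sing}Y_j}\to0 .
\]
Thus $Y_j$ lies on a regular component of dimension $h^0(N_\nu)=\dim|M|$, and its nodes can be smoothed independently (cf.\ \cite[\S1]{CS}).

\emph{For $1\leq j\leq r$, the curve $C$ contains points $p,q$ in a smooth fibre such that $p-q$ has order exactly $\ell^j$.} Indeed, choose such a pair on $S$. Choose a member of $|M|$ through it whose two branches have transversal images under $\varphi_{\ell^j}$. This crossing persists for all nearby members of $|M|$, and the order of the difference is constant. So the general member has such a pair too.

Now smooth the node of $Y_j$ corresponding to $p,q$, keep its other nodes, and apply $\varphi_{\ell^{r-j}}$. We get a complete family of nodal curves of genus $g$ near $Y_r$. It dominates a component $V_j$ of the Severi variety in $|Y_r|$, of dimension $\dim|M|+1$. This is the expected dimension, so $V_j$ is regular. By construction, the normalization of its general member lifts through $\varphi_{\ell^i}$ for all $i\leq r-j$. To see that $V_1,\dots,V_r$ are distinct, it remains to show that it does not lift through $\varphi_m$ for $m=\ell^{r-j+1}$.

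Suppose it does. By Lemma \ref{lemma:nolift}(i), so does the limit stable map $C/(p\sim q)\to Y_r$. At the generic point of $C$, the lift has the form $\varphi_{\ell^{j-1}}+u$, where $u\in J(\CC(C))$ is an $m$--torsion point.

The field $k(u)$ is the function field of one of finitely many covers $\Delta\to\PP^1$, which are independent of $C$. By Bertini's theorem, the preimage of $C$ in the irreducible surface $S\times_{\PP^1}\Delta$ is irreducible. As $C\to\PP^1$ factors through $\Delta$, this forces $\Delta=\PP^1$. So $u\in J(k)$, and $u$ takes the same value at $p$ and $q$. By Lemma \ref{lemma:etale}(ii), the values of the lift at $p$ and $q$ therefore differ by $\ell^{j-1}(p-q)\neq0$. This is a contradiction.\qed

\end{document}
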